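\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{cor}{\sc Corollary}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}

\title{Three-level difference schemes, Nikishin systems, and the Jeltsch--Smit accuracy barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The order $p$ of a stable two-level difference scheme for the advection equation satisfies $p\leq 2\min\{R,S\}$, where $R$ and $S$ count the stencil points on the two sides of the characteristic. A conjecture from 1985 asserts the same for three-level schemes, and has been verified for a class of schemes of maximal accuracy. We prove it for all explicit three-level schemes, and for all implicit ones whose new level does not extend beyond the middle one. We also construct stable schemes of arbitrarily high order which attain the bound. The proof counts zeros by means of the successive jumps which turn the powers of a multivalued function into a Nikishin system.
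\end{abstract}

{\it A.M.S. Subject Classification.} Primary: 65M12, 41A21; Secondary: 30C15.

\section{Introduction}

Discretize the advection equation $u_t=cu_x$ on a uniform grid with Courant number $\mu=c\Delta t/\Delta x$. A three-level scheme is a recurrence with constant coefficients
\begin{equation}\label{scheme}
\sum_{\ell=0}^{2}\ \sum_{j=-r_\ell}^{s_\ell}a_{\ell,j}\,u^{n-\ell}_{m+j}=0,\qquad a_{\ell,j}\in\mathbb{R},\qquad r_0,s_0\geq 0.
\end{equation}
Its symbol is
\[
\Phi(z,w):=a_0(z)w^2+a_1(z)w+a_2(z),\qquad a_\ell(z):=\sum_j a_{\ell,j}z^j .
\]
The scheme is \emph{normalized} if $a_0$ has no zeros on the unit circle and has winding number zero there. This says that the Toeplitz operator with symbol $a_0$ is invertible, and it singles out $u^n_m$ as the value being computed. Explicit schemes, for which $a_0\equiv1$ and $r_0=s_0=0$, are normalized. The scheme is \emph{stable} if for every $|z|=1$ the roots of $\Phi(z,\cdot)$ lie in $|w|\leq1$ and those of modulus one are simple. It has \emph{order} $p\geq1$ if
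\begin{equation}\label{order}
\Phi(e^{\zeta},e^{\mu\zeta})=C\zeta^{p+1}+\mathcal{O}(\zeta^{p+2}),\qquad \zeta\to0,\qquad C\neq0 .
\end{equation}
Thus $(a_2,a_1,a_0)$ satisfies Hermite--Pad\'e conditions of type I for $(1,z^\mu,z^{2\mu})$ at $z=1$. We assume throughout that $2\mu\notin\mathbb{Z}$. For the excluded values there are exact schemes.

The characteristic through the point being computed meets level $n-\ell$ at $j=\ell\mu$. Set
\[
S_\ell:=\#\{j\in\mathbb{Z}:\ell\mu<j\leq s_\ell\},\qquad R_\ell:=\#\{j\in\mathbb{Z}:-r_\ell\leq j<\ell\mu\},
\]
\[
S:=S_0+S_1+S_2,\qquad R:=R_0+R_1+R_2 .
\]
Then $S$ and $R$ are the numbers of stencil points to the right and to the left of the characteristic, provided that $-r_\ell-1<\ell\mu<s_\ell+1$ for each $\ell$. This is so in the usual situation $r_\ell,s_\ell\geq0$, $|\mu|<1/2$. If a row is separated from the characteristic by further grid points, our definition counts those points too.

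The limits which stability places on accuracy are well understood for two levels. Strang \cite{St} found stable explicit schemes of every order. Iserles \cite{Is} and Iserles and Strang \cite{IS} obtained sharp barriers with the order stars of \cite{WHN}, and Jeltsch and Smit \cite{JS1} expressed the barrier as
\begin{equation}\label{barrier}
p\leq 2\min\{R,S\}.
\end{equation}
In words, a shortage of points on one side of the characteristic cannot be made up for on the other. This matters near a boundary, where one side of the stencil is necessarily short. The conjecture that \eqref{barrier} persists for three levels dates from 1985 (see \cite{JS2,JRS}). Jeltsch, Renaut and Smit \cite{JRS} developed order stars on the Riemann surface $\Phi=0$ and proved it for a class of explicit and implicit schemes of maximal accuracy. For other schemes their argument depends on a further conjecture about the geometry of the order star. We know of no later published progress on the three-level problem.

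\begin{teo}\label{teo:1}
Let the scheme \eqref{scheme} be normalized, stable, and of order $p$.
\begin{itemize}
\item[i)] If $S_0\leq S_1$, then $p\leq 2S$. If $R_0\leq R_1$, then $p\leq 2R$.
\item[ii)] The barrier \eqref{barrier} holds for every explicit scheme. It also holds for every implicit scheme with $r_0\leq r_1$, $s_0\leq s_1$ and $|\mu|<1$.
\item[iii)] For an arbitrary stencil,
\[
p\leq 2S+2\max\{S_0-S_1,0\},\qquad p\leq 2R+2\max\{R_0-R_1,0\}.
\]
\end{itemize}
\end{teo}

The order need not be maximal, the stencil need not be convex, and nothing is assumed about the oldest level. To obtain \eqref{barrier} it is enough that the hypothesis of i) hold on the side with fewer points. The case which we do not settle is that of an implicit scheme whose new level has more points on that side than the middle level. There we only have iii). No claim is made about schemes with more than three levels.

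The proof starts from a device of Barrios Rolan\'{\i}a, Geronimo and L\'opez Lagomasino \cite[Sections 4 and 5]{BGL}. They show that the powers of one branch of the inverse of a Toeplitz symbol generate a Nikishin system \cite{Nik}. The jump of a power across a cut, divided by the jump of the branch, is a symmetric function of two adjacent branches. It therefore continues through that cut, and has a simpler jump on the next one. Zeros of linear forms can then be counted one cut at a time. In our problem the branch is $z^\mu$, with boundary values $w_\pm$ on the negative axis, and the first step reads
\begin{equation}\label{idea}
\frac{\Phi(z,w_+)-\Phi(z,w_-)}{w_+-w_-}=a_0(z)(w_++w_-)+a_1(z).
\end{equation}
The next jump, on the positive axis, contains $a_0$ alone.

A bound involving only $S$ requires a count restricted to $|z|>1$, with stability supplying the information on the unit circle. The difficulty is that \eqref{idea} eliminates $a_2$ but may vanish on the circle. The jump of $\Phi/w$ has no zeros on the circle, but it retains $a_2$. We use both functions, on opposite sides of a curve along which their arguments can be compared.

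The second result shows that the bound is attained by schemes which use all three levels.

\begin{teo}\label{teo:2}
Let $0<\mu<1/2$. Let $s_0,s_1\geq0$ and $s_2\geq1$ be integers, none of which exceeds the sum of the other two, and put $(r_0,r_1,r_2)=(s_2,s_1,s_0)$. Then there is a normalized stable scheme \eqref{scheme} of order
\[
p=2(s_0+s_1+s_2)=2\min\{R,S\}.
\]
If $s_0\leq s_1$, no normalized stable scheme with these $\mu,s_0,s_1,s_2$ has higher order, however large $r_0,r_1,r_2$ may be.
\end{teo}

\section{Jump functions and location of zeros}\label{sec:2}

In this section the scheme is as in Theorem \ref{teo:1}, and $S_0\leq S_1$. After adding zero coefficients we may suppose that $s_\ell\geq\lfloor\ell\mu\rfloor$, which does not change $S_\ell$. With $q=\lfloor\mu\rfloor$, replace $a_\ell$ by $z^{-q\ell}a_\ell$, $s_\ell$ by $s_\ell-q\ell$, and $\mu$ by $\mu-q$. The roots of $\Phi(z,\cdot)$ are multiplied by $z^{-q}$, so the hypotheses and the numbers $p,S_\ell$ are preserved. Writing $\sigma:=\lfloor2\mu\rfloor$, we may therefore assume that
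\begin{equation}\label{red}
0<\mu<1,\quad \mu\neq\tfrac12,\qquad 0\leq s_0\leq s_1,\qquad s_2\geq\sigma,\qquad S=s_0+s_1+s_2-\sigma .
\end{equation}
The numbers $r_\ell$ play no role and may be increased freely.

Put $\omega:=e^{i\pi\mu}$ and $A_\ell(\zeta):=a_\ell(e^\zeta)e^{(1-\ell)\mu\zeta}$. Define the entire functions
\[
F(\zeta):=e^{-\mu\zeta}\Phi(e^\zeta,e^{\mu\zeta})=A_0+A_1+A_2,\qquad
F_*(\zeta):=F(\zeta-2\pi i)=\bar\omega^2A_0+A_1+\omega^2A_2,
\]
and the two jump functions
\begin{equation}\label{gh}
g:=\frac{\omega F-\bar\omega F_*}{\omega-\bar\omega}=(1+\bar\omega^2)A_0+A_1,\qquad
h:=\frac{F-F_*}{\omega-\bar\omega}=\bar\omega A_0-\omega A_2 .
\end{equation}
The function $g$ is \eqref{idea} in the variable $\zeta=\log z$. Conversely,
\begin{equation}\label{FF}
F=g-\bar\omega h,\qquad F_*=g-\omega h .
\end{equation}
On the line $L:=\{\im\zeta=\pi\}$ we have $F_*=\overline F$. Hence
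\begin{equation}\label{onL}
g\ \mbox{and}\ h\ \mbox{are real},\qquad \im F=h\sin\pi\mu,\qquad \mbox{on } L .
\end{equation}
The second jump is the same for both functions:
\begin{equation}\label{onR}
\im g=\im(\bar\omega h)=-A_0\sin2\pi\mu,\qquad \mbox{on } \mathbb{R}.
\end{equation}

We first convert the zero \eqref{order} into zeros in the open right half-plane.

\begin{lemma}\label{lem:1}
There are $\delta\in(0,1)$ and a normalized scheme with the same $\mu,s_0,s_1,s_2$ which has the following properties.
\begin{itemize}
\item[(a)] For $|z|=1$ the roots of $\Phi(z,\cdot)$ lie in $|w|<1$. Moreover, $a_0(1)>0$ and $a_{\ell,s_\ell}\neq0$ for each $\ell$.
\item[(b)] $F$ has $N\geq p/2$ zeros in $D:=\{|\zeta|<\delta,\ \re\zeta>0\}$, and none on $|\zeta|=\delta$.
\item[(c)] Neither $\im g$ nor $\im(\bar\omega h)$ vanishes on $|\zeta|\leq\delta$.
\item[(d)] The zeros of $h$ are simple and are not zeros of $g$. At the zeros of $A_0$ we have $Fgh\neq0$.
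\end{itemize}
\end{lemma}

{\bf Proof.} Change the sign of $\Phi$ if necessary so that $a_0(1)>0$. By \eqref{onR} we can fix $\delta$ so that the given scheme satisfies (c) and $F\neq0$ on $|\zeta|=\delta$.

The root $w=1$ of $\Phi(1,\cdot)$ is simple, so there is $C'\neq0$ such that
\[
\Phi(e^\zeta,e^{\mu\zeta+t})=C\zeta^{p+1}+C't+\mathcal{O}(|\zeta|^{p+2}+|t\zeta|+|t|^2).
\]
The left side vanishes for $t=t(\zeta)=-(C/C')\zeta^{p+1}+\mathcal{O}(\zeta^{p+2})$. Stability requires $\re t(\zeta)\leq0$ for imaginary $\zeta$. If $C\xi^{p+1}+C'=0$, then $t(\varepsilon\xi)\sim\varepsilon^{p+1}$ as $\varepsilon\downarrow0$, so $\xi$ is not imaginary. These roots $\xi$ are equally spaced on a circle centered at the origin. Therefore at least $\lfloor (p+1)/2\rfloor\geq p/2$ of them have positive real part.

Replace $a_\ell$ by $e^{-\ell t}a_\ell$ with $t>0$ small. The new symbol is $e^{-2t}\Phi(z,e^tw)$, and its roots lie in $|w|<1$ for $|z|=1$. The substitution $\zeta=t^{1/(p+1)}\xi$ and Hurwitz' theorem give (b).

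The properties obtained so far survive small real changes of the coefficients, so we can also make $a_{\ell,s_\ell}\neq0$. Adding a constant to $a_2$ changes the nonconstant entire function $e^{\mu\zeta}h$ by $-\omega$ times that constant. For all but countably many choices, the zeros of $h$ are then simple and different from those of $A_0$. Finally, adding a constant to $a_1$ leaves $h$ and $A_0$ unchanged and adds that constant to $F$ and $g$. All but countably many choices give (d). \hfill$\Box$

\medskip

Until the bound $N\leq S$ has been proved, we work with the scheme of Lemma \ref{lem:1}. By \eqref{FF} and (d), $F$ and $F_*$ have no common zero. In particular, $F\neq0$ on $L$. The next lemma contains what we need from stability. Its first assertion is a form of the Schur--Cohn criterion.

\begin{lemma}\label{lem:2}
On the imaginary axis $|A_2|<|A_0|$, and $F\neq\lambda F_*$ for all $\lambda\in[0,1]$. The numbers $F(0)$ and $h(i\pi)$ are positive. If continuous arguments on $[0,i\pi]$ are chosen with $\arg F(0)=0$ and $\arg h(i\pi)=0$, then
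\begin{equation}\label{start}
0<\arg F(i\pi)<\pi,\qquad -\pi(\sigma+1)<\arg h(0)-\pi\mu<-\pi\sigma .
\end{equation}
\end{lemma}

{\bf Proof.} Let $\zeta$ be imaginary. The roots of $A_0v^2+A_1v+A_2$ lie in $|v|<1$, so $|A_2|<|A_0|$. Thus $h\neq0$, which is the case $\lambda=1$. It also follows that $v\mapsto A_0v+A_1+A_2\bar v$ is a real affine bijection of $\mathbb{C}$. On $|v|=1$ it equals $(A_0v^2+A_1v+A_2)/v$ and has winding number one, so its only zero lies in $|v|<1$. For $0\leq\lambda<1$ we have
\[
\frac{F-\lambda F_*}{1-\lambda}=A_0v+A_1+A_2\bar v,\qquad v=\frac{1-\lambda\bar\omega^2}{1-\lambda},\qquad |v|\geq1,
\]
and this is not zero.

Now deform $(a_0,a_1,a_2)$ into $(a_0,ta_1,t^2a_2)$, $0\leq t\leq1$, which multiplies the roots by $t$. Throughout the deformation $F$ and $h$ have no zeros on $[0,i\pi]$, and $F(0)$, $h(i\pi)$ are real. By \eqref{onL} and \eqref{onR}, neither $F(i\pi)$ nor $\bar\omega h(0)$ is ever real. It is therefore enough to consider $t=0$. Since $a_0$ is real and has winding number zero, its argument has increment zero along the upper unit semicircle. Hence $F(0)=a_0(1)>0$, $h(i\pi)=a_0(-1)>0$, $\arg F(i\pi)=\pi\mu$ and $\arg h(0)-\pi\mu=-2\pi\mu$. \hfill$\Box$

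\medskip

We use the argument principle in the following form, obtained by reflection.

\begin{itemize}
\item[(AP)] Let $f$ be entire and real on a horizontal line. Let $\gamma$ be a Jordan arc which meets the line exactly at its endpoints and has on its left the bounded domain which it cuts off. If $f\neq0$ on $\gamma$, the increment of $\arg f$ along $\gamma$ is $\pi$ times the number of zeros of $f$ enclosed by $\gamma$ and its mirror image.
\end{itemize}

The exponents occurring in $A_0,A_1,A_2$ belong to three different classes modulo $1$. So each of $F,g,h$ has a single dominant exponential as $\re\zeta\to+\infty$. The dominant exponents of $F$ and $g$ are, respectively,
\begin{equation}\label{alpha}
\alpha=\max\{s_0+\mu,\,s_1,\,s_2-\mu\},\qquad \alpha'=\max\{s_0+\mu,\,s_1\}<s_1+1 .
\end{equation}
Take $T$ so large that $F,g,h,A_0$ have no zeros in $\re\zeta\geq T$.

Let $\beta$ be the path which goes from $i\delta$ to $\delta$ along the quarter circle, and then to $T$ along the real axis, passing above each real zero of $F$ on a small semicircle. By \eqref{onR}, (c) and (d), the semicircles can be chosen so that $Fgh\neq0$ on $\beta$ and
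\begin{equation}\label{signs}
\im g\ \mbox{and}\ \im(\bar\omega h)\ \mbox{have the same sign on $\beta$, and vanish at no more than $s_0$ points of $\beta$.}
\end{equation}
Indeed, they vanish only at positive zeros of $A_0$, and by normalization $a_0$ has exactly $s_0$ zeros in $|z|>1$. Let $\Omega$ be the domain bounded by $\beta$ and the segments $[T,T+i\pi]$, $[T+i\pi,i\pi]$, $[i\pi,i\delta]$. Denote by $Z$ the number of zeros of $F$ in $\Omega$, counted with multiplicity.

For $\tau\geq0$ let $\psi(\tau):=\arg F(\tau+i\pi)$, continued from the value in \eqref{start}. By \eqref{onL} and (d), $\psi(\tau)\in\pi\mathbb{Z}$ exactly when $h(\tau+i\pi)=0$, and then $\psi'(\tau)\neq0$. Call such a zero of $h$ \emph{descending} if $\psi'(\tau)<0$. Let $J$ be the number of descending zeros. The following way of passing from a function to its jump is familiar from Petrov's work on Abelian integrals \cite{Pe}.

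\begin{lemma}\label{lem:3}
We have $N+2Z\leq\max\{s_1,s_2-1\}+J$.
\end{lemma}

{\bf Proof.} The rectangle $0<\re\zeta<T$, $|\im\zeta|<\pi$ contains $D$, $\Omega$ and the mirror image of $\Omega$, which are disjoint. Apply (AP) to the upper half of its boundary. This gives
\[
\pi(N+2Z)\leq\pi\alpha-\psi(T)+o(1),\qquad T\to\infty .
\]
Since $\psi(0)>0$, we have $\psi(T)>-\pi J$. Hence $N+2Z\leq\lfloor\alpha\rfloor+J$, and $\lfloor\alpha\rfloor=\max\{s_1,s_2-1\}$ by \eqref{red}. \hfill$\Box$

\medskip

The last lemma is a version of the two-level barrier for distinct real zeros. It uses Descartes' rule of signs for exponential sums and power series \cite[Part V, Chapter 1]{PS}.

\begin{lemma}\label{lem:4}
Let $a,b$ be real Laurent polynomials whose highest powers are at most $s,s'$, respectively. Suppose that $|b|<|a|$ on the unit circle and that $a$ has winding number zero. Then, for $\nu\in\mathbb{R}$, the function $f(\zeta)=a(e^\zeta)+b(e^\zeta)e^{-\nu\zeta}$ has at most
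\[
n:=s+\#\{j\in\mathbb{Z}:\nu<j\leq s'\}
\]
distinct zeros on $(0,\infty)$.
\end{lemma}

{\bf Proof.} Write $a=a_+a_-$, where $a_+$ is the monic polynomial formed with the zeros of $a$ in $|z|>1$. Since the winding number is zero, $a_-$ is holomorphic and has no zeros in $1\leq|z|\leq\infty$. Consequently,
\[
G(\zeta):=f(\zeta)\,\frac{a_+(e^{-\zeta})}{a_-(e^{\zeta})}=\sum_x c_xe^{x\zeta},\qquad \re\zeta\geq0,
\]
where $\sum|c_x|<\infty$. Each exponent is an integer not exceeding $s$ or has the form $j-\nu$ with $j\leq s'$. So the positive exponents are contained in a set $\{x_1,\ldots,x_n\}$ of $n$ distinct positive numbers. On the imaginary axis $G=|a_+|^2(1+be^{-\nu\zeta}/a)$, and therefore $\re G>0$.

Suppose that $f$ has distinct positive zeros $\tau_0,\ldots,\tau_n$. Choose real numbers $\lambda_0,\ldots,\lambda_n$, not all zero, with $\sum_j\lambda_j\sinh x_k\tau_j=0$ for $k=1,\ldots,n$, and put
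\[
K(\theta):=\frac1\pi\sum_{j=0}^n\frac{\lambda_j\tau_j}{\tau_j^2+\theta^2}.
\]
Then
\[
\int_{\mathbb{R}}G(i\theta)K(\theta)\,d\theta=\sum_xc_x\sum_j\lambda_je^{-|x|\tau_j}=\sum_xc_x\sum_j\lambda_je^{x\tau_j}=\sum_j\lambda_jG(\tau_j)=0 .
\]
Taking real parts, we find that $K(\theta_0)=0$ for some real $\theta_0$. Thus the square matrix formed by the values of $\tau/(\tau^2+\theta_0^2),\sinh x_1\tau,\ldots,\sinh x_n\tau$ at $\tau_0,\ldots,\tau_n$ is singular. There are then real $d_0,\ldots,d_n$, not all zero, such that
\[
U(\tau):=d_0+(\tau^2+\theta_0^2)\sum_{k=1}^nd_k\frac{\sinh x_k\tau}{\tau}
\]
has $n+1$ positive zeros. Some $d_k$ with $k\geq1$ is nonzero, and the growth at infinity shows that $U\not\equiv0$.

The sequence $e_m:=\sum_{k\geq1}d_kx_k^{2m+1}/(2m+1)!$, $m\geq0$, has at most $n-1$ sign changes. For $m\geq1$, the coefficient of $\tau^{2m}$ in $U$ is $e_{m-1}+\theta_0^2e_m$. Forming nonnegative combinations of neighboring terms does not increase the number of sign changes. Including the constant term, the Taylor coefficients of $U$ thus have at most $n$ sign changes. This contradicts Descartes' rule. \hfill$\Box$

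\section{Proof of Theorem \ref{teo:1}}

{\bf Proof of Theorem \ref{teo:1} i).} The substitution $z\mapsto1/z$, $\mu\mapsto-\mu$ exchanges the two assertions, so we prove the first. By Section \ref{sec:2}, we must show that $N\leq s_0+s_1+s_2-\sigma$.

Suppose first that $s_2\leq s_1+1$. We have
\[
e^{-\mu\tau}h(\tau+i\pi)=a_0(-e^\tau)-a_2(-e^\tau)e^{-2\mu\tau},
\]
and $|a_2|<|a_0|$ on the unit circle. Lemma \ref{lem:4} gives $J\leq s_0+s_2-\sigma$. Lemma \ref{lem:3} gives $N\leq s_1+J$, which finishes this case.

From now on let $s_2\geq s_1+2$, so that $\alpha=s_2-\mu$. By Lemma \ref{lem:3} it suffices to prove
\begin{equation}\label{goal}
J-Z\leq s_0+s_1+1-\sigma .
\end{equation}

\emph{Curves issuing from the descending zeros.} Consider the meromorphic function $\rho:=F/F_*$. We follow curves on which $\rho$ is positive, in the manner of Butcher's order arrows \cite{Bu}. On $L$ we have $\rho(\tau+i\pi)=e^{2i\psi(\tau)}$. At a descending zero, $\rho=1$ and $\rho'=2i\psi'$ with $\psi'<0$. Hence a curve on which $\rho$ decreases from $1$ through real values leaves this point vertically downward into $\Omega$.

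Continue the curve, with $\rho$ decreasing, until it reaches $\partial\Omega$ or a zero of $F$. At a point where $\rho$ takes a value in $(0,1)$ with multiplicity $d$, there are $d$ incoming and $d$ outgoing arcs of this kind. Fix a bijection between them and use it for the continuation. Then different descending zeros give curves with no common arc. Each curve is simple, because $\rho$ is strictly monotone on it. A zero of $F$ of multiplicity $d$ is the endpoint of at most $d$ curves, so at most $Z$ of the $J$ curves end inside $\Omega$.

No curve returns to $L$, where $|\rho|=1$. None reaches the imaginary axis, by Lemma \ref{lem:2}. For large $T$ none reaches $[T,T+i\pi]$, where $\rho$ is close to $e^{2\pi i\alpha}=\bar\omega^2\notin[0,1]$. Thus the number $M$ of curves which end on $\beta$ satisfies
\begin{equation}\label{M}
M\geq J-Z .
\end{equation}
If $M=0$, then \eqref{goal} holds. Otherwise, let $\Gamma$ be the one among these $M$ curves whose initial point $\zeta_1\in L$ lies farthest to the right, and let $\zeta_0\in\beta$ be its endpoint.

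\emph{Comparison of $g$ and $h$ on $\Gamma$.} On $\Gamma\setminus\{\zeta_1\}$ we have $0<\rho<1$. Hence $h\neq0$ there, and \eqref{FF} gives
\[
\frac gh=\frac{\bar\omega-\rho\omega}{1-\rho}=\cos\pi\mu-i\,\frac{1+\rho}{1-\rho}\,\sin\pi\mu .
\]
Together with (d), this shows that $g\neq0$ on $\Gamma$. The principal argument $\Arg(g/h)$ lies between $-\pi\mu$ and $-\pi/2$. In particular,
\begin{equation}\label{angle}
|\Arg(g/h)+\pi\mu|<\frac\pi2\quad\mbox{at }\zeta_0,\qquad \Arg(g/h)\to-\frac\pi2\quad\mbox{as }\zeta\to\zeta_1 .
\end{equation}
Starting from $\arg h(i\pi)=0$, continue $\arg h$ along $[i\pi,i\delta]$, along $\beta$ up to $\zeta_0$, and along $\Gamma\setminus\{\zeta_1\}$. On $\Gamma$ define $\arg g:=\arg h+\Arg(g/h)$, extended to $\zeta_1$ by continuity. Then continue $\arg g$ from $\zeta_0$ along the rest of $\beta$ and along $[T,T+i\pi]$.

\emph{The part to the left of $\Gamma$.} The entire function $h(\zeta)/(\zeta_1-\zeta)$ is real on $L$. It has no zeros on the arc which runs from $i\pi$ through $i\delta$ and $\zeta_0$ to $\zeta_1$. It has at least $M-1$ zeros on the segment $(i\pi,\zeta_1)$, by the choice of $\Gamma$. Along the arc, $\arg(\zeta_1-\zeta)$ stays in $[0,\pi]$ and goes from $0$ to $\pi/2$. So (AP) and \eqref{angle} yield
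\begin{equation}\label{left}
\pi(M-1)\leq\lim_{\Gamma\ni\zeta\to\zeta_1}\arg h(\zeta)-\frac\pi2=\arg g(\zeta_1).
\end{equation}

\emph{The part to the right of $\Gamma$.} Apply (AP) to $g$ on the arc which runs from $\zeta_1$ through $\zeta_0$ and $T$ to $T+i\pi$. The number of enclosed zeros is nonnegative, so
\begin{equation}\label{right}
\arg g(\zeta_1)\leq\arg g(T+i\pi).
\end{equation}

\emph{The second jump.} Define $\chi$ on $\beta$ as $\arg h-\pi\mu$ before $\zeta_0$, and as $\arg g$ after $\zeta_0$. By \eqref{angle}, its two values at $\zeta_0$ differ by less than $\pi/2$. By \eqref{signs}, their sines have the same sign. These values therefore coincide or lie in the same component of $\mathbb{R}\setminus\pi\mathbb{Z}$. Again by \eqref{signs}, $\chi$ meets $\pi\mathbb{Z}$ at no more than $s_0$ points on the whole of $\beta$. From \eqref{start} and (c) we have $\chi(i\delta)<-\pi\sigma$. It follows that
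\[
\arg g(T)=\chi(T)<\pi(s_0-\sigma).
\]
Along $[T,T+i\pi]$ the argument of $g$ increases by $\pi\alpha'+o(1)$. By \eqref{alpha}, this is less than $\pi(s_1+1)$ for large $T$. Since $g(T+i\pi)$ is real, its argument is a multiple of $\pi$, and so
\begin{equation}\label{end}
\arg g(T+i\pi)\leq\pi(s_0+s_1-\sigma).
\end{equation}

Inequalities \eqref{left}, \eqref{right} and \eqref{end} give $M-1\leq s_0+s_1-\sigma$. With \eqref{M}, this is \eqref{goal}. Hence $p\leq2N\leq2S$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{teo:1} ii)--iii).} For an explicit scheme $R_0=S_0=0$. If $|\mu|<1$, then $S_1\geq s_1$ and $R_1\geq r_1$, whereas $S_0=s_0$ and $R_0=r_0$. So ii) follows from i). If $S_0>S_1$, extend the middle row to the right by zero coefficients until $S_1=S_0$, and apply i). The left side is treated in the same way. This proves iii). \hfill$\Box$

\section{Proof of Theorem \ref{teo:2}}

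Here $S=s_0+s_1+s_2$ and $R=S+2$. Let $x_0<x_1<\cdots<x_S$ be the numbers
\[
j+\mu\quad(0\leq j\leq s_0),\qquad j\quad(1\leq j\leq s_1),\qquad j-\mu\quad(1\leq j\leq s_2).
\]
Counting the smaller members of the list, and using the hypotheses on the $s_\ell$, we see that these three numbers have the respective indices
\begin{align*}
j+\min\{j,s_1\}+\min\{j,s_2\}&\geq2j,\\
j+\min\{j-1,s_0\}+\min\{j,s_2\}&\geq2j,\\
j+\min\{j-1,s_0\}+\min\{j-1,s_1\}&\geq2j-1 .
\end{align*}
Since $0<\mu<1/2$, it follows that
\begin{equation}\label{dense}
2x_k<k+1,\qquad k=0,\ldots,S .
\end{equation}

Take the divided difference of $(\sinh x\zeta)/x$, as a function of $x^2$, at $x_0^2,\ldots,x_S^2$:
\[
F(\zeta):=\sum_{k=0}^S\frac{\sinh x_k\zeta}{x_k\prod_{m\neq k}(x_k^2-x_m^2)}=\frac{\zeta^{2S+1}}{(2S+1)!}+\mathcal{O}(\zeta^{2S+3}).
\]
Grouping the exponents modulo $1$, we write $F=a_0(e^\zeta)e^{\mu\zeta}+a_1(e^\zeta)+a_2(e^\zeta)e^{-\mu\zeta}$. This defines a scheme of order $2S$ on the required stencil. As $F$ is odd,
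\begin{equation}\label{sym}
a_2(z)=-a_0(1/z),\qquad a_1(z)=-a_1(1/z).
\end{equation}
Define the real odd function $E$ by $F(i\theta)=i(-1)^SE(\theta)$.

\begin{lemma}\label{lem:5}
We have $E(\theta)>0$ for $0<\theta\leq2\pi$.
\end{lemma}

{\bf Proof.} The identity ${}_2F_1(1+a,1-a;\frac32;\sin^2\varphi)=\sin(2a\varphi)/(a\sin2\varphi)$, valid for $|\varphi|<\pi/2$ \cite[15.1.16]{AS}, gives for $0<\theta<2\pi$
\[
\frac{\sin x\theta}{x}=\sum_{n=0}^\infty P_n(x^2)\,v_n(\theta),\qquad
P_n(y):=\prod_{j=1}^n\Big(1-\frac{4y}{j^2}\Big),\qquad
v_n(\theta):=\frac{2\,n!}{(3/2)_n}\sin\frac\theta2\,\sin^{2n}\frac\theta4 .
\]
The $v_n$ are positive on $(0,2\pi)$ and vanish at $2\pi$. Letting $x\to0$ shows that $\sum_nv_n(\theta)=\theta$ on $(0,2\pi)$.

Let $d_{n,k}$ be $(-1)^k$ times the divided difference of $P_n$ at $x_0^2,\ldots,x_k^2$, and put $d_{n,-1}=0$. Then $d_{0,0}=1$ and $d_{n,k}=0$ for $n<k$. By Leibniz' rule,
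\[
d_{n,k}=\Big(1-\frac{4x_k^2}{n^2}\Big)d_{n-1,k}+\frac4{n^2}\,d_{n-1,k-1}.
\]
The first factor is positive for $n>k$, by \eqref{dense}. Induction gives $d_{n,k}>0$ for $n\geq k$, and
\[
d_{n,S}\geq d:=d_{S,S}\prod_{j>S}\Big(1-\frac{4x_S^2}{j^2}\Big)>0,\qquad n\geq S .
\]
Therefore, for $0<\theta<2\pi$,
\[
E(\theta)=\sum_{n\geq S}d_{n,S}\,v_n(\theta)\geq d\Big(\theta-\sum_{n<S}v_n(\theta)\Big)>0 .
\]
In the limit, $E(2\pi)\geq2\pi d$. \hfill$\Box$

\medskip

We can now check normalization. By \eqref{sym}, $A_2=-\overline{A_0}$ on the imaginary axis. Hence \eqref{gh} gives
\[
2(-1)^S\re\big(a_0(e^{i\theta})e^{i\mu(\theta-\pi)}\big)=(-1)^Sh(i\theta)=\frac{E(\theta)+E(2\pi-\theta)}{2\sin\pi\mu}>0,\qquad 0\leq\theta\leq2\pi .
\]
So $a_0\neq0$ on the unit circle, and the increment of its argument is smaller in absolute value than $\pi+2\pi\mu<2\pi$. Its winding number is therefore zero.

To check stability, fix $z=e^{i\theta}$ with $0\leq\theta<2\pi$. By \eqref{sym}, the function $\Phi(z,w)/(iw)$ is real on $|w|=1$. At $w=e^{i\mu\vartheta}$, with $\vartheta\in\theta+2\pi\mathbb{Z}$, its value is $(-1)^SE(\vartheta)$. Take $\vartheta=\theta$ and $\vartheta=\theta-2\pi$ if $\theta>0$, and $\vartheta=\pm2\pi$ if $\theta=0$. By Lemma \ref{lem:5}, the function takes both signs. Thus the quadratic $\Phi(z,\cdot)$ has two distinct roots on the unit circle.

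The last assertion of the theorem follows from Theorem \ref{teo:1} i). \hfill$\Box$

\section{Schemes with two unknowns per cell}

Many methods for advection store two numbers in each cell, such as a value and a slope, or an average and a point value. For semi-discrete methods of Hermite type, stability barriers are studied by Zeng \cite{Z1,Z2}. Theorem \ref{teo:1} gives a barrier for all fully discrete explicit methods
\[
U^{n+1}_m=\sum_{j=-r}^{s}W_jU^n_{m+j},\qquad W_j\in\mathbb{R}^{2\times2},\qquad r,s\geq0 .
\]

\begin{cor}
Let $0<\mu<1/2$. Suppose that $W(z):=\sum_jW_jz^j$ has spectral radius at most one for $|z|=1$, and that $1$ is an algebraically simple eigenvalue of $W(1)$. If the corresponding eigenvalue of $W(e^\zeta)$ equals $e^{\mu\zeta}+\mathcal{O}(\zeta^{p+1})$ with $p\geq1$, then
\[
p\leq\min\{6s,\ 6r+4\}.
\]
\end{cor}

{\bf Proof.} The polynomial $\det(wI-W(z))$ is the symbol of an explicit three-level scheme of order at least $p$, with $(s_1,s_2)=(s,2s)$ and $(r_1,r_2)=(r,2r)$. Thus $S=3s$ and $R=3r+2$. In the proof of Theorem \ref{teo:1}, simplicity of roots was used only at $(z,w)=(1,1)$, in Lemma \ref{lem:1}. So that proof applies. \hfill$\Box$

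\section{An Example}

Take $0<\mu<1/2$ and $(s_0,s_1,s_2)=(0,1,1)$ in Theorem \ref{teo:2}. The numbers $x_k$ are $\mu$, $1-\mu$, $1$. Up to a constant factor,
\[
F(\zeta)=(2-\mu)\sinh\mu\zeta-(1+\mu)\sinh(1-\mu)\zeta+(1-2\mu)\sinh\zeta .
\]
This corresponds to the fourth order scheme
\[
(2-\mu)(u^n_m-u^{n-2}_m)+(1+\mu)(u^n_{m-1}-u^{n-2}_{m+1})+(1-2\mu)(u^{n-1}_{m+1}-u^{n-1}_{m-1})=0 .
\]
Here $a_0(z)=2-\mu+(1+\mu)z^{-1}$, which has winding number zero because $1+\mu<2-\mu$. In view of \eqref{sym}, stability amounts to $|a_1|<2|a_0|$ on the unit circle. Indeed, for $z=e^{i\theta}$,
\[
|a_0|^2-\tfrac14|a_1|^2=(1-2\mu)^2\cos^2\theta+2(2-\mu)(1+\mu)(1+\cos\theta)>0 .
\]
Only $u^{n-1}_{m+1}$ and $u^{n-2}_{m+1}$ lie to the right of the characteristic. By adding points on the left one can satisfy any number of order conditions, but Theorem \ref{teo:1} shows that every normalized scheme of order five or more obtained in this way is unstable.

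\end{document}
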